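\documentclass{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\wf}{WF}
\DeclareMathOperator{\ac}{AC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\osupp}{\cO\text{-}\supp}

\title[Wave Front Sets for Nilpotent Lie Groups: A Short Proof]{A Short Proof of the Wave Front-Orbital Support Theorem for Nilpotent Lie Groups}
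\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budde and Weich proved that $\wf(\pi)=\ac(\bigcup_{\sigma\in\supp\pi}\cO_\sigma)$ for every unitary representation $\pi$ of a connected, simply connected nilpotent Lie group, where $\cO_\sigma$ is the Kirillov orbit of $\sigma$. We give a short proof of this theorem with no induction on the dimension. One inclusion comes from a single explicit test vector, the other from integration by parts along a polarization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The wave front set of a distribution records where it fails to be smooth, and in which codirections. Howe \cite{howe} turned this notion into an invariant of a unitary representation $\pi$ of a Lie group $G$ by collecting the singular codirections of all matrix coefficients at the identity. The result is a closed cone $\wf(\pi)$ in the dual $\fg^*$ of the Lie algebra.

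Although it is defined by local regularity, this cone reflects the large scale shape of the spectrum of $\pi$. Suppose that the orbit method attaches a set $\cO_\sigma\subset\fg^*$ to each irreducible representation $\sigma$ in the support of $\pi$. The \emph{orbital support} of $\pi$ is
\[
 \osupp\pi:=\bigcup_{\sigma\in\supp\pi}\cO_\sigma .
\]
The \emph{asymptotic cone} $\ac(S)$ of a set $S\subset\fg^*$ consists of $0$ and of those $\xi$ for which every open cone containing $\xi$ meets $S$ in an unbounded set. A \emph{wave front-orbital support theorem} identifies $\wf(\pi)$ with $\ac(\osupp\pi)$. For compact groups such theorems go back to Kashiwara and Vergne \cite{KV} (in the analytic category) and to Howe \cite{howe}. Harris, He and \'Olafsson \cite{HHO} treated the representations of real reductive algebraic groups that are weakly contained in the regular representation. This article is about the nilpotent case.

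\begin{theorem}[Budde and Weich \cite{BW}]\label{thm:main}
Every unitary representation $\pi$ of a connected, simply connected nilpotent Lie group $G$ satisfies
\[
 \wf(\pi)=\ac(\osupp\pi),
\]
where $\cO_\sigma$ is the Kirillov orbit of $\sigma\in\hat G$.
\end{theorem}

The proof in \cite{BW}, which is the only complete one we know of, bounds Fourier transforms of matrix coefficients of $\sigma$ from below near $\cO_\sigma$ and from above away from $\cO_\sigma$. The difficulty is to do this uniformly in $\sigma$. Budde and Weich achieve it by two inductions on $\dim G$, following the constants through subalgebras, quotients and changes of chart. To return to $\pi$ they use a stratification of the orbit space, measurable fields of vectors, and shrinking cut-off functions controlled in Sobolev norms.

We keep their plan of two uniform estimates, but need none of these devices. Each estimate is proved in one step, in a model of $\sigma$ induced from a polarization (Propositions~\ref{prop:lower} and~\ref{prop:upper}). Uniformity is automatic, since the constants depend only on the cut-off function and on the group law near the identity. Both estimates concern operator norms, so they pass to $\pi$ by taking a supremum. From the orbit method we use only Kirillov's classification and the fact that the orbit of $l$ contains the affine space $l+\fm^\perp$ for a polarization $\fm$ at $l$.

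Several ideas come from earlier work. The description of $\wf(\pi)$ by operator norms is Howe's \cite[Theorem~1.4]{howe}, and we reprove the part we need by a Baire argument like the one in \cite[Proposition~2.4]{HHO}. Vectors approximating a Dirac mass occur in the induction step of \cite{BW}. Integration by parts along the stabilizer of each point of a homogeneous space is the method of Harris and Weich \cite[Theorem~2.1]{HW} for $L^2(G/H)$. They point out that a nontrivial inducing representation produces terms which need not be uniformly bounded. Our observation is that for a character this term can be put into the phase, and that the derivative of the new phase is bounded below in terms of the distance to the orbit. Finally, the integral kernel in \eqref{eq:kernel} is the classical one from the proof of Kirillov's character formula. Budde's thesis \cite{budde} also has a section on integral kernels, which we have not been able to compare with our argument.

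\section{Preliminaries}

Let $G$ be as in Theorem~\ref{thm:main} and $n=\dim G$. We identify $G$ with $\fg$ by the exponential map. Then the identity is $0$, the inverse of $x$ is $-x$, and the group product $xy$ is polynomial. A subalgebra $\fm$ is identified with the subgroup $M=\exp\fm$, and Lebesgue measure on $\fm$ is a bi-invariant Haar measure on $M$ \cite[Section~1.2]{CG}. We fix a Euclidean norm on $\fg$, give $\fg^*$ the dual norm, and write $B_r=\{x\in\fg:|x|\le r\}$. Since the product is smooth, there is $L\geq1$ such that
\begin{equation}\label{eq:lip}
 |gxh-x|\le L\delta\qquad\text{for }0<\delta\le1,\quad g,h\in B_\delta,\quad x\in B_1 .
\end{equation}
We work in the real dual $\fg^*$. The map $\xi\mapsto i\xi/2\pi$ translates everything into the conventions of \cite{BW}.

\subsection{Wave Front Sets}

By a \emph{cut-off function} we mean a smooth $\phi\ge0$ which is supported in $B_1$ and equals $1$ near $0$. For a unitary representation $(\pi,\cH)$, $\phi\in C_c^\infty(G)$ and $\xi\in\fg^*$ put
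\[
 \pi(\phi,\xi):=\int_G\phi(x)e^{-i\xi(x)}\pi(x)\,dx .
\]
Thus $\xi\mapsto\langle\pi(\phi,\xi)u,v\rangle$ is the Fourier transform of $\phi\,c_{u,v}$, where $c_{u,v}(x)=\langle\pi(x)u,v\rangle$.

\begin{definition}\label{def:wf}
A covector $\xi_0\ne0$ lies outside $\wf_e(c_{u,v})$ if there are $\psi\in C_c^\infty(G)$ with $\psi(0)\neq0$ and an open cone $\Gamma\ni\xi_0$ such that, for every $N$,
\[
 \langle\pi(\psi,\xi)u,v\rangle=O(|\xi|^{-N})\qquad\text{as }\xi\to\infty\text{ in }\Gamma .
\]
The \emph{wave front set} of $\pi$ is $\wf(\pi):=\overline{\bigcup_{u,v\in\cH}\wf_e(c_{u,v})}\cup\{0\}$.
\end{definition}

If this decay holds for $\psi$, then it holds, in a possibly smaller open cone around $\xi_0$, for every test function supported in $\{\psi\neq0\}$ \cite[Lemma~8.1.1]{hoerm}.

\begin{lemma}\label{lem:baire}
Let $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to\xi_0\notin\wf(\pi)$, and let $N\in\NN$. Then there is a cut-off function $\phi$ with $\|\pi(\phi,\xi_k)\|=O(|\xi_k|^{-N})$.
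\end{lemma}

\begin{proof}
Choose cut-off functions $\phi_j$ supported in $B_{1/j}$ and put $T_{j,k}=|\xi_k|^N\pi(\phi_j,\xi_k)$. By the preceding remark, the closed sets
\[
 E_{j,p}=\{(u,v):|\langle T_{j,k}u,v\rangle|\le p\text{ for all }k\},\qquad j,p\in\NN,
\]
cover $\cH\times\cH$. By Baire's theorem some $E_{j,p}$ contains a product of two closed balls of radius $s>0$. Sesquilinearity gives $|\langle T_{j,k}u,v\rangle|\le4p$ whenever $\|u\|,\|v\|\le s$. Hence $\|T_{j,k}\|\le4p/s^2$ for all $k$.
\end{proof}

Decompose $\pi$ as a direct integral over $\hat G$ with spectral measure $\mu_\pi$. By definition, $\supp\pi$ is the support of $\mu_\pi$ in the Fell topology. The next standard fact is all we need to know about it.\footnote{If $\cH$ is not separable, one defines $\supp\pi$ as the set of irreducible representations weakly contained in $\pi$. The lemma then just says that the norm of the $C^*$-algebra generated by $\pi(L^1(G))$ is the supremum over its irreducible representations.}

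\begin{lemma}\label{lem:norm}
We have $\|\pi(\phi,\xi)\|=\sup_{\sigma\in\supp\pi}\|\sigma(\phi,\xi)\|$.
\end{lemma}

\begin{proof}
The left side is the $\mu_\pi$-essential supremum of $\sigma\mapsto\|\sigma(\phi,\xi)\|$. This function is lower semicontinuous, and $\hat G$ is second countable \cite[3.3.2 and 3.3.4]{dix}. So the set where it exceeds $\|\pi(\phi,\xi)\|$ is open and null, and therefore misses $\supp\pi$. This proves ``$\ge$''. The complement of $\supp\pi$ is null, which proves ``$\le$''.
\end{proof}

\subsection{Nilpotent Lie Groups}

A \emph{polarization} at $l\in\fg^*$ is a subalgebra $\fm$ that is a maximal isotropic subspace for the form $l([\cdot,\cdot])$. In this case $m\mapsto e^{il(m)}$ is a character of $M$. The induced representation $\sigma_{l,\fm}$ acts by $(\sigma_{l,\fm}(x)u)(g)=u(gx)$ on the space $\cH_{l,\fm}$ of measurable functions $u:G\to\CC$ with
\begin{equation}\label{eq:model}
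 u(mg)=e^{il(m)}u(g)\quad(m\in M),\qquad \|u\|^2=\int_{M\backslash G}|u(g)|^2\,d\dot g<\infty .
\end{equation}
The invariant measure $d\dot g$ is normalized by $\int_GF=\int_{M\backslash G}\int_MF(mg)\,dm\,d\dot g$. The smooth functions in $\cH_{l,\fm}$ are dense.

\begin{theorem}[Kirillov \cite{kirillov}, see {\cite[Sections~1.3 and~2.2]{CG}}]\label{thm:kirillov}
Every $l\in\fg^*$ has a polarization $\fm$. The representation $\sigma_{l,\fm}$ is irreducible, and its class depends only on the coadjoint orbit $\cO_l$ of $l$. This defines a bijection between $\fg^*/G$ and $\hat G$.
\end{theorem}

We also recall, with its usual proof, that polarizations satisfy the Pukanszky condition. Here $\fm^\perp\subset\fg^*$ denotes the annihilator of $\fm$.

\begin{lemma}\label{lem:puk}
If $\fm$ is a polarization at $l$, then $l+\fm^\perp\subset\cO_l$.
\end{lemma}

\begin{proof}
Since $l([\fm,\fm])=0$, the group $M$ preserves $l+\fm^\perp$. The tangent space to $\Ad^*(M)l$ at $l$ is $\{l([Y,\cdot]):Y\in\fm\}$. By maximal isotropy its annihilator is $\fm$, so it equals $\fm^\perp$. Hence $\Ad^*(M)l$ is open in $l+\fm^\perp$. It is also closed, as is every orbit of a connected Lie group acting by unipotent linear maps \cite[Section~3.1]{CG}. Thus $\Ad^*(M)l=l+\fm^\perp$.
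\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Both sides of the asserted equality are cones containing $0$, so it suffices to consider unit covectors. For each inclusion we first estimate $\|\sigma(\phi,\xi)\|$ for irreducible $\sigma$ and then pass to $\pi$.

\subsection{Proof of the Inclusion \texorpdfstring{$\ac(\osupp\pi)\subset\wf(\pi)$}{AC subset WF}}

On the orbit, a polynomial lower bound is enough to exclude rapid decay. We can therefore afford a test vector so concentrated that no oscillation is left.

\begin{proposition}\label{prop:lower}
For every cut-off function $\phi$ there is $c>0$ such that
\[
 \|\sigma(\phi,\xi)\|\ge c\,(1+|\xi|)^{-n}\qquad\text{for all }\sigma\in\hat G\text{ and }\xi\in\cO_\sigma .
\]
\end{proposition}

\begin{proof}
Fix $0<r\le\frac12$ with $\phi=1$ on $B_{2r}$. Given $\xi\in\cO_\sigma$, choose a polarization $\fm$ at $\xi$ itself, so that $\sigma\cong\sigma_{\xi,\fm}$. Put
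\[
 \delta=\frac{r}{L(1+|\xi|)},\qquad B=B_\delta,\qquad V=\int_{M\cap B_r}dm>0,
\]
and note that $L\delta\le r$ and $L\delta|\xi|\le1$. Our test vector is
\[
 u(g)=\int_M\mathbf 1_B(m^{-1}g)\,e^{i\xi(m)}\,dm .
\]
It has the equivariance in \eqref{eq:model} and vanishes outside $MB$. If $g$ and $h=m^{-1}g$ lie in $B$, then $m=gh^{-1}\in B_r$ by \eqref{eq:lip}. So $|u|\le V$ on $B$, hence everywhere, and $u\in\cH_{\xi,\fm}$. For any $w\in\cH_{\xi,\fm}$, unfolding the integral gives
\begin{equation}\label{eq:unfold}
 \langle w,u\rangle=\int_{M\backslash G}\int_Mw(m^{-1}g)\mathbf 1_B(m^{-1}g)\,dm\,d\dot g=\int_Bw(g)\,dg .
\end{equation}
In particular $\|u\|^2\le V\vol(B)$.

Now apply \eqref{eq:unfold} to $w(g)=\int_G\phi(x)e^{-i\xi(x)}u(gx)\,dx$, insert the definition of $u$, and substitute $x=g^{-1}mh$. This yields
\begin{equation}\label{eq:kernel}
 \langle\sigma(\phi,\xi)u,u\rangle=\int_B\int_B\int_M\phi(g^{-1}mh)\,e^{i\xi(m-g^{-1}mh)}\,dm\,dh\,dg .
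\end{equation}
Wherever the integrand is nonzero, $x=g^{-1}mh$ lies in $B_1$. Applying \eqref{eq:lip} to $m=gxh^{-1}$ gives $|\xi(m-x)|\le L\delta|\xi|\le1$, so the exponential has real part at least $\cos1>\frac12$. Moreover, for $m\in M\cap B_r$ we have $|g^{-1}mh|\le2r$ by \eqref{eq:lip}, so $\phi(g^{-1}mh)=1$. As $\phi\geq0$, we obtain
\[
 \re\langle\sigma(\phi,\xi)u,u\rangle\ge\tfrac12V\vol(B)^2 .
\]
Therefore $u\ne0$ and $\|\sigma(\phi,\xi)\|\ge\frac12\vol(B)=\frac12\vol(B_1)(r/L)^n(1+|\xi|)^{-n}$.
\end{proof}

\begin{theorem}\label{thm:first}
For every unitary representation $\pi$ of $G$ we have $\ac(\osupp\pi)\subset\wf(\pi)$.
\end{theorem}

\begin{proof}
Let $\xi_0\in\ac(\osupp\pi)$ with $|\xi_0|=1$. There are $\sigma_k\in\supp\pi$ and $\xi_k\in\cO_{\sigma_k}$ with $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to\xi_0$. Suppose that $\xi_0\notin\wf(\pi)$, and take $\phi$ from Lemma~\ref{lem:baire} with $N=n+1$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:norm} give
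\[
 c\,(1+|\xi_k|)^{-n}\le\|\sigma_k(\phi,\xi_k)\|\le\|\pi(\phi,\xi_k)\|=O(|\xi_k|^{-n-1}),
\]
which is impossible for large $k$.
\end{proof}

\subsection{Proof of the Inclusion \texorpdfstring{$\wf(\pi)\subset\ac(\osupp\pi)$}{WF subset AC}}

Along the conjugates of $M$, the oscillation of a vector in the induced model is prescribed by \eqref{eq:model}. If $\xi$ is far from the orbit, this oscillation cannot match that of $e^{i\xi}$.

\begin{proposition}\label{prop:upper}
For every $\varepsilon>0$ there are a cut-off function $\phi$ and constants $C_N$, $N\in\NN$, such that
\[
 \|\sigma(\phi,\xi)\|\le C_N|\xi|^{-N}\qquad\text{for all }\sigma\in\hat G\text{ and }\xi\neq0\text{ with }d(\xi,\cO_\sigma)\ge\varepsilon|\xi| .
\]
\end{proposition}

\begin{proof}
For $Y\in\fg$ let $R_Y$ be the vector field $R_YF(x)=\frac{d}{ds}\big|_{s=0}F(\exp(sY)x)$. Its coefficient vector $a_Y(x)=\frac{d}{ds}\big|_{s=0}\exp(sY)x\in\fg$ is polynomial in $x$ and linear in $Y$, and $a_Y(0)=Y$. Choose $0<r\le1$ such that
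\begin{equation}\label{eq:field}
 |a_Y(x)-Y|\le\varepsilon/2\qquad\text{for }x\in B_r,\ |Y|=1,
\end{equation}
and let $\phi$ be a cut-off function supported in $B_r$.

Let $\sigma=\sigma_{l,\fm}$ and $\xi$ be as in the statement, let $u\in\cH_{l,\fm}$ be smooth, and fix $g\in G$. Then
\[
 (\sigma(\phi,\xi)u)(g)=\int_G\phi\,W\,dx,\qquad W(x):=e^{-i\xi(x)}u(gx).
\]
The subalgebra $\fm_g=\Ad(g)^{-1}\fm$ is a polarization at $l_g=l\circ\Ad(g)\in\cO_\sigma$. By Lemma~\ref{lem:puk},
\[
 \big|(l_g-\xi)|_{\fm_g}\big|=d(\xi,\,l_g+\fm_g^\perp)\ge d(\xi,\cO_\sigma)\ge\varepsilon|\xi| .
\]
So there is a unit vector $Y\in\fm_g$ with $(l_g-\xi)(Y)\ge\varepsilon|\xi|$. Since $g\exp(sY)g^{-1}\in M$, we have $u(g\exp(sY)x)=e^{isl_g(Y)}u(gx)$ by \eqref{eq:model}. Consequently
\[
 R_YW=i|\xi|\,q\,W,\qquad q(x):=\frac{l_g(Y)-\xi(a_Y(x))}{|\xi|} .
\]
By \eqref{eq:field} and the choice of $Y$ we have $q\ge\varepsilon/2$ on $B_r$. The derivatives of $q$ of positive order do not involve $l_g$ and are bounded by those of $a_Y$. Hence $1/q$ and $a_Y$ are bounded in every $C^k(B_r)$, independently of $\sigma$, $\xi$, $g$ and $Y$.

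The flow of $R_Y$ consists of left translations and preserves $dx$. We may thus integrate by parts $N$ times. With $D\psi:=iR_Y(\psi/q)$ this gives
\[
 \int_G\phi\,W\,dx=|\xi|^{-N}\int_G(D^N\phi)\,W\,dx .
\]
The function $D^N\phi$ is supported in $B_r$ and bounded by a constant $A_N$ that depends only on $N$, $\varepsilon$, $\phi$ and the group law. Therefore
\[
 |(\sigma(\phi,\xi)u)(g)|\le A_N|\xi|^{-N}\int_{B_r}|u(gx)|\,dx\qquad\text{for all }g\in G .
\]
The vector $Y$ no longer appears, so its dependence on $g$ is irrelevant. For each $x$, the function $g\mapsto|u(gx)|$ has norm $\|u\|$ in $L^2(M\backslash G)$. Minkowski's inequality now gives $\|\sigma(\phi,\xi)u\|\le A_N\vol(B_r)|\xi|^{-N}\|u\|$, and the claim follows by density.
\end{proof}

\begin{theorem}\label{thm:second}
For every unitary representation $\pi$ of $G$ we have $\wf(\pi)\subset\ac(\osupp\pi)$.
\end{theorem}

\begin{proof}
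Let $\xi_0\notin\ac(\osupp\pi)$ with $|\xi_0|=1$, and let $\cC\ni\xi_0$ be an open cone that meets $\osupp\pi$ in a bounded set. Choose $0<\varepsilon<\frac12$ such that $\cC$ contains the ball of radius $2\varepsilon$ around $\xi_0$, and put
\[
 \Gamma=\big\{\xi\ne0:\big|\xi/|\xi|-\xi_0\big|<\varepsilon\big\}.
\]
For $\xi\in\Gamma$, the ball of radius $\varepsilon|\xi|$ around $\xi$ lies in $\cC$, and its points have norm at least $|\xi|/2$. It therefore misses $\osupp\pi$ once $|\xi|$ is large. For all large $\xi\in\Gamma$, Lemma~\ref{lem:norm} and Proposition~\ref{prop:upper} then give
\[
 \|\pi(\phi,\xi)\|=\sup_{\sigma\in\supp\pi}\|\sigma(\phi,\xi)\|\le C_N|\xi|^{-N}\qquad(N\in\NN).
\]
So the open cone $\Gamma$ is disjoint from every $\wf_e(c_{u,v})$, and hence from the closure of their union. In particular $\xi_0\notin\wf(\pi)$.
\end{proof}

Theorems~\ref{thm:first} and~\ref{thm:second} together prove Theorem~\ref{thm:main}.

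\section{Example: The Heisenberg Group}

We close with an example showing that some loss of a power of $|\xi|$ in Proposition~\ref{prop:lower} is unavoidable. Let $G=\RR^3$ with the product
\[
 (x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]
For $h\neq0$ let $\xi_h(x,y,z)=hz$. The plane $\fm=\{x=0\}$ is a polarization at $\xi_h$, and the orbit of $\xi_h$ is the plane $\{\xi:\xi(0,0,1)=h\}$. Restricting functions to the $x$-axis realizes $\sigma_h=\sigma_{\xi_h,\fm}$ on $L^2(\RR)$ as
\[
 (\sigma_h(x,y,z)u)(s)=e^{ih(z+sy+xy/2)}u(s+x).
\]
The operator $\sigma_h(\phi,\xi_h)$ thus has the integral kernel
\[
 K(s,t)=\int_{\RR^2}\phi(t-s,y,z)\,e^{ih(s+t)y/2}\,dy\,dz .
\]
Integration by parts in $y$ gives $|K(s,t)|\le C(1+|h||s+t|)^{-2}$, so $\|\sigma_h(\phi,\xi_h)\|=O(|h|^{-1})$ by Schur's test. The norm therefore tends to zero even though $\xi_h$ lies on the orbit. What separates the two regimes in Section~3 is the rate of decay, which is at most polynomial on the orbit and faster than any power at distance $\varepsilon|\xi|$ from it.

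\end{document}
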